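\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand{\giv}{\,|\,}
\newcommand{\ka}{\varkappa}
\newcommand{\prob}{{\mathbb P}}
\newcommand{\ex}{{\mathbb E}}
\newcommand{\Nat}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}{{\mathcal L}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Evolution of the Number of Types in Species Sampling Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
The rule of succession of an exchangeable partition drives a Markov chain, which is both a Moran-type population model and the standard Gibbs sampler. For every exchangeable partition, the chain is shown to be slow if the number of types can be learned quickly. For Gibbs partitions with a finite random number of types, the scaling limit and the exact asymptotics of the relaxation time are found. A phase transition occurs at genus $-1$, from an ergodic diffusion of varying dimension to a birth-and-death process. Gnedin's model is critical and, when its number of types is unbounded, has a cutoff at time $n^2\log^2 n/(2\gamma)$.
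\end{abstract}

\maketitle

\section{Introduction}
\noindent
An exchangeable partition $\Pi$ of $\Nat$ is specified by its rule of succession, which tells where to put a new ball given the allocation $\Pi_n$ of balls $[n]:=\{1,\dots,n\}$ in $K_n$ nonempty boxes (see \cite{CSP} for background). The same rule defines a dynamics with a fixed number of balls. At the epochs of a unit rate Poisson process
\begin{itemize}
\item[(D)]: a uniformly chosen ball is taken out of its box,
\item[(U)]: this ball is placed by the rule of succession, as if it arrived last.
\end{itemize}
For instance, taking ball $2$ out of $\{1,2\},\{3\}$ and placing it again leads to $\{1,2\},\{3\}$ or $\{1\},\{2,3\}$ or $\{1\},\{2\},\{3\}$. We call the resulting process $X^n$ the {\it reallocation chain}. It is reversible for the law of $\Pi_n$. With this law replaced by a posterior distribution, it is the basic Gibbs sampler of Bayesian clustering \cite{Neal}.

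For the Ewens-Pitman partitions the natural unit of time is $n^2$, and chains of this kind lead to the diffusions of Ethier and Kurtz \cite{EK} and Petrov \cite{Petrov}; see also \cite{FS}, and \cite{RWF} for a construction of genus $1/2$. For a fixed finite number of types the spectrum is known \cite{KZ} and the limit, again on the scale $n^2$, is a Wright-Fisher diffusion \cite{AMZ}.

Our main subject is the remaining kind of Gibbs partitions, those with a finite but random number of types $K$. In a Gibbs partition of genus $-a<0$ \cite{Gibbs}, $K$ has some distribution $(\pi_\ka)$, and given $K=\ka$ the frequencies are Dirichlet$(a,\dots,a)$ on $\ka$ points. For $a=1$ Gnedin \cite{Gnedin} found a family with an elementary rule: given $k$ boxes of sizes $n_1,\dots,n_k$, ball $n+1$ goes to box $j$ or to a new box with probabilities
\begin{equation}\label{rule}
\frac{(n_j+1)(n-k+\gamma)}{n^2+\gamma n+\zeta},\qquad
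\frac{k^2-\gamma k+\zeta}{n^2+\gamma n+\zeta}\,.
\end{equation}
These partitions are used in order to infer $K$, so it matters whether the chain can move between different values of $K$. Miller and Harrison \cite{MH} observed that it seems to mix worse than for the Dirichlet process, and attributed this to the scarcity of tiny boxes. We know of no earlier scaling limit or sharp rate for random $K$.

The present paper shows that the unit of time is
\begin{equation}\label{tau}
\tau_n:=\begin{cases} n^2, & a<1,\\ n^2\log n, & a=1,\\ n^{1+a}/(a-1), & a>1.\end{cases}
\end{equation}
For $a<1$ the limit is an ergodic diffusion which continually gains and loses types (Theorem \ref{T2}). For $a\geq 1$ the number of types converges to an explicit birth-and-death process (Theorem \ref{T3}). For the rule (\ref{rule}) the birth rate is the very quadratic $k^2-\gamma k+\zeta$, and we find the relaxation time and a cutoff, both with exact constants (Theorems \ref{T4} and \ref{T5}). The slowdown cannot be avoided by a better choice of model: by Theorem \ref{T1}, {\it every} exchangeable partition whose number of types is revealed by $m$ balls with error $O(m^{-a})$, $a\geq1$, needs time of order at least $\tau_n$. Theorem \ref{T1} also covers posterior distributions under arbitrary likelihoods, while the exact asymptotics concern the chain without data.\footnote{The scales $n^{1+a}$ and $n^2\log n$ are familiar from the motion of the condensate in zero-range processes \cite{BL, LMS}. Lower bounds for Gibbs samplers on specially constructed Gaussian data are given in \cite{TD}.}

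\section{The Dirichlet form}
\noindent
Let $P=(P_1\geq P_2\geq\dots)$ be the ranked frequencies of $\Pi$, a random point of the compact Kingman simplex $\nabla$. Given $P$, the partition is generated by i.i.d.\ choices $\xi_1,\xi_2,\dots$ made by the balls. Writing $\Pi_n^i$ for the restriction of $\Pi$ to $[n]\setminus\{i\}$, the Dirichlet form of $X^n$ is
$$D_n(f)=\frac1n\sum_{i=1}^n\ex\Var(f(\Pi_n)\giv\Pi_n^i).$$
The {\it relaxation time} $T_n$ is the least constant in the inequality $\Var f\leq T_nD_n(f)$. We call $f$ symmetric if it depends only on the box sizes, in which case
\begin{equation}\label{min}
D_n(f)=\min_g\,\ex\,(f(\Pi_n)-g(\Pi_{n-1}))^2 .
\end{equation}
The Efron-Stein inequality, applied given $P$, yields for every $f$
\begin{equation}\label{ES}
\ex\Var(f\giv P)\leq nD_n(f).
\end{equation}
Both $\Var$ and $D_n$ split orthogonally between symmetric functions and functions with zero symmetrization, and the latter have $\ex(f\giv P)=0$. Hence a bound $T_n\leq T$ with $T\geq n$ need only be checked on symmetric $f$.

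We regard $\tau_nD_n$ as a form on $L^2(\prob)$, equal to $+\infty$ outside the symmetric functions of $\Pi_n$. Let $\mathcal E$ be a closed form on $L^2(\prob)$, not necessarily densely defined, and suppose that
\begin{itemize}
\item[(M1)] $\liminf\tau_nD_n(f_n)\geq{\mathcal E}(f)$ whenever $f_n\to f$ weakly,
\item[(M2)] every $f$ is a strong limit of some $f_n$ with $\limsup\tau_nD_n(f_n)\leq{\mathcal E}(f)$.
\end{itemize}
By Mosco's theorem \cite[Theorem 2.4.1]{Mosco} the resolvents then converge strongly. So do, for $t>0$, the semigroups composed with the projections onto the closures of the domains, since these are continuous functions of the resolvents. Alternating the semigroups with multiplication operators, we obtain convergence of finite-dimensional distributions of the stationary chain $X^n(\tau_nt)$, for all symmetric statistics which converge boundedly and almost surely along $(\Pi_n)$. If $\mathcal E$ has spectral gap $\lambda$, then (M2) also gives
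\begin{equation}\label{lower}
\liminf T_n/\tau_n\geq1/\lambda .
\end{equation}

\section{Learning and forgetting}
\noindent
In this section $\Pi$ is an arbitrary exchangeable partition. Let $A$ be an event determined by $P$, such as $\{K\leq\ka\}$. Let $\eps_m$ be the least probability of error in guessing $1_A$ from the box sizes of $\Pi_m$, and put
$$W_n:=\sum_{m\leq n/6}\frac1{m^2\eps_m}\,.$$
Let $Y$, the data, be any random variable defined jointly with $\Pi$. Denote by $T_n(Y)$ the relaxation time of the reallocation chain for the conditional law of $\Pi_n$ given $Y$.

\begin{theorem}\label{T1}
There is an absolute constant $C$ such that for $n\geq6$
$$\ex\,\frac{\Var(1_A\giv Y)}{n^2+T_n(Y)}\leq\frac{C}{n^2W_n}\,.$$
In particular, $n^2+T_n\geq C^{-1}\Var(1_A)\,n^2W_n$.
\end{theorem}

\begin{proof}
We average guesses made on different scales, much as cutsets are combined in the Nash-Williams criterion for recurrence. For $j\geq0$ let $m_j$ be the least $m$ with $\eps_m\leq4^{-j}$, retain the $j$'s with $m_j\leq n/6$, and put $W=\sum_j4^j/m_j$. Grouping the terms with $4^{-j-1}<\eps_m\leq4^{-j}$ shows that $W_n\leq8W$. (If infinitely many $j$'s are retained, use finitely many and let $W\to\infty$.)

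Let $U_{j,n}$ be the average of the optimal guess over the restrictions of $\Pi_n$ to all $m_j$-subsets of $[n]$. Then $\ex|U_{j,n}-1_A|\leq4^{-j}$. Let $\phi$ equal $0$ on $[0,1/3]$, equal $1$ on $[2/3,1]$, and be linear in between. Define
$$f=\sum_jc_j\,\phi(U_{j,n}),\qquad c_j=\frac{4^j}{m_jW}\,.$$
The variables $e_j=|\phi(U_{j,n})-1_A|\leq 1$ satisfy $\ex e_ie_j\leq3\cdot4^{-\max(i,j)}=3\cdot2^{-i-j}2^{-|i-j|}$. The matrix $(2^{-|i-j|})$ has norm at most $3$, so
\begin{equation}\label{approx}
\ex(f-1_A)^2\leq9\sum_jc_j^24^{-j}\leq9/W.
\end{equation}

Fix $j$ and the value of $\Pi_n$, write $m=m_j$, and let $h$ be the guess based on a uniformly random $m$-subset $S$. Deleting ball $i$ changes $U_{j,n}$ by $-\Cov(h,1_{i\in S})/(1-m/n)$. The covariance matrix of the indicators $1_{i\in S}$ has norm $m(n-m)/(n(n-1))$. Therefore the mean square change, over a uniform $i$, is at most
$$\frac{m\Var h}{(n-m)(n-1)}\leq\frac m{n^2}\,.$$
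No single change exceeds $m/n\leq1/6$. Thus $\Delta_j=\phi(U_{j,n})-\phi(U_{j,n-1})$ vanishes outside the event $Z_j=\{1/6\leq U_{j,n}\leq5/6\}$, of probability at most $6\cdot4^{-j}$. Given the box sizes of $\Pi_n$, the mean of $\Delta_j^2$ is at most $9m_jn^{-2}1_{Z_j}$. By conditional Cauchy-Schwarz, $\ex\Delta_i\Delta_j\leq54\,n^{-2}\sqrt{m_im_j}\,4^{-\max(i,j)}$, and (\ref{min}) gives
\begin{equation}\label{energy}
D_n(f)\leq162\,n^{-2}\sum_jc_j^2m_j4^{-j}=162/(n^2W).
\end{equation}

Let $D_n^Y$ be the Dirichlet form given $Y$. Conditioning reduces the mean variance, so $\ex D_n^Y(f)\leq D_n(f)$. Whenever $T_n(Y)<\infty$,
$$\Var(1_A\giv Y)\leq2T_n(Y)D_n^Y(f)+2\,\ex((f-1_A)^2\giv Y).$$
Divide by $n^2+T_n(Y)$, take expectations, and use (\ref{approx}) and (\ref{energy}).
\end{proof}

Suppose $0<\prob(A)<1$ and $\eps_m=O(m^{-a})$ with $a\geq1$. Then $T_n\geq c\,\tau_n$ for large $n$. Moreover, for any likelihood and $t\geq n^2$, the data sets which leave $A$ in doubt and yet have $T_n(Y)\leq t$ carry probability $O(t/\tau_n)$. If $K$ is bounded and nonconstant, and the frequencies are normalized i.i.d.\ lognormal variables, then $\prob(K_m<K)$ decays faster than any power, so $T_n$ grows faster than any power.

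For genus $-a$ and $A=\{K=1\}$ we have $\eps_m\leq(a+1)_{m-1}/(2a+1)_{m-1}=O(m^{-a})$, where $(x)_m$ is the rising factorial. Theorem \ref{T3} will show that Gibbs partitions attain the order of the general bound.

\section{Mixture representation and the loss of a type}
\noindent
From now on $\Pi$ is a Gibbs partition of genus $-a$, and the support of $(\pi_\ka)$ is either $\Nat$ or $\{1,\dots,k_0\}$ with $k_0\geq2$. Introduce the rates
\begin{equation}\label{rates}
d_\ka:=\frac{\ka\,\Gamma(\ka a)}{\Gamma(\ka a-a)}\quad(d_1=0),\qquad
b_\ka:=\frac{\pi_{\ka+1}}{\pi_\ka}\,d_{\ka+1},
\end{equation}
and note that $d_\ka\asymp\ka^{1+a}$ for $\ka\geq 2$. Write $\Delta g(\ka)=g(\ka)-g(\ka-1)$ and $\bar f(\ka)=\ex(f\giv K=\ka)$.

\begin{lemma}\label{L1}
There are numbers $R_{n,\ka}>0$ such that for all symmetric $f$
\begin{equation}\label{two}
D_n(f)\geq\frac2{n^2}\,\ex\Var(f\giv K),\qquad
D_n(f)\geq\sum_{\ka\geq2}\pi_\ka\frac{(\Delta\bar f(\ka))^2}{R_{n,\ka}}\,.
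\end{equation}
If $a<1$ then $R_{n,\ka}\leq Cn^2/\ka^2$. If $a\geq1$ then, for every $\eps>0$ and all large $n$,
\begin{equation}\label{R}
R_{n,\ka}\leq\tau_n\,(1/d_\ka+\eps/\ka^2)\quad\text{for all }\ka\geq2 .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{min}), $D_n\geq\sum\pi_\ka D_{n,\ka}$, where $D_{n,\ka}$ is the form for exactly $\ka$ types. We work with fixed $\ka\geq 2$, put $\theta=\ka a$, and number the boxes. Then $D_{n,\ka}$ is the form of the urn chain on the counts $(N_1,\dots,N_\ka)$, in which the removed ball goes to a box holding $x$ balls with probability $(x+a)/(n-1+\theta)$.

Modulo lower degrees, steps (D) and (U) multiply a factorial monomial of degree $j$ by $1-j/n$ and $1+j/(n-1+\theta)$. Hence the generator $\gen$ acts on the orthogonal polynomials of degree $j$ as multiplication by $-\mu_j$, where (cf.\ \cite{KZ})
$$\mu_j=\frac{j(j-1+\theta)}{n(n-1+\theta)}\,.$$
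A symmetric function is uncorrelated with each $N_i$, and $\mu_2\geq2/n^2$. This proves the first inequality.

Given $N_i=0$, the other counts follow the model with $\ka-1$ types. So with $h(x)=1_{x=0}/\prob(N_1=0)-1$ we have $-\Delta\bar f(\ka)=\ex[f\,\ka^{-1}\sum_ih(N_i)]$. Each $N_i$ is by itself a birth-and-death chain. Let $u$ be the mean zero solution of $-\gen u=h$ for this chain. The Cauchy-Schwarz inequality for $D_{n,\ka}$, applied to $f$ and $\ka^{-1}\sum_iu(N_i)$, gives
$$(\Delta\bar f(\ka))^2\leq D_{n,\ka}(f)\,
\frac{\ex\,u(N_1)h(N_1)+(\ka-1)\,\ex\,u(N_1)h(N_2)}{\ka}\,.$$
Summing the equation for $u$ against the stationary weights over $\{0,\dots,x\}$ shows that $u(x)-u(x+1)$ is a positive multiple of $\prob(N_1>x)$, so $u$ decreases. Conditioning on $N_2=0$ increases $N_1$ stochastically, as the mixing law of this binomial count changes from beta$(a,\theta-a)$ to beta$(a,\theta-2a)$. Thus $\ex\,u(N_1)h(N_2)\leq0$, and we may take
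$$R_{n,\ka}=\frac1\ka\,\ex\,u(N_1)h(N_1)=\frac1\ka\sum_{j=1}^n\frac{q_j(0)^2}{\mu_j}\,,$$
where the $q_j$ are the orthonormal polynomials of $N_1$. The norms of the Hahn polynomials \cite[(9.5.2)]{KLS} turn this into $R_{n,\ka}=n^2\ka^{-1}\sum_{j\leq n} e_jw_j$ with
$$e_j=\frac{(2j+\theta-1)\,(\theta)_j\,(a)_j}{j\,(j+\theta-1)^2\,j!\,(\theta-a)_j},\qquad
w_j=\frac{n-1+\theta}{n+\theta}\prod_{i=1}^{j-1}\frac{n-i}{n+\theta+i}\,.$$
We have $w_j\leq e^{-j(j-1)/2n}$, and the usual bounds on ratios of gamma functions give, uniformly in $j\geq1$ and $\ka\geq2$,
\begin{equation}\label{ej}
\ka\,e_j\leq Cj^{a-2}(1+j/\ka)^{a-1}.
\end{equation}

For $a<1$ the claim follows by summing (\ref{ej}). For $a=1$ we have $e_j\leq2/(j(\ka-1))$, so $R_{n,\ka}\leq n^2(\log n+C)/d_\ka$, which implies (\ref{R}). For $a>1$, (\ref{ej}) yields $\ka^2R_{n,\ka}/\tau_n\leq C(n^{(1-a)/2}+\ka^{1-a})$, which settles all sufficiently large $\ka$. For fixed $\ka$ we have $e_j/\ka\sim2j^{2a-3}/(\Gamma(a)d_\ka)$, and $w_j\to e^{-x^2}$ as $j/\sqrt n\to x$. Therefore
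$$R_{n,\ka}\sim\frac{n^{1+a}}{\Gamma(a)d_\ka}\int_0^\infty2x^{2a-3}e^{-x^2}dx=\frac{\tau_n}{d_\ka}\,.\qedhere$$
\end{proof}

For the relaxation time, though not for the scaling limits, we assume
\begin{equation}\label{tail}
\prob(K\geq\ka)\leq C\ka\,\pi_\ka\quad\text{for all }\ka .
\end{equation}
This covers bounded $K$, as well as Poisson, geometric and power-like distributions. With $s_\ka=\prob(K\geq\ka)$ it gives
$\sum_{\ka\leq x}1/(\ka^2\pi_\ka)\leq C^2\sum_{\ka\leq x}\pi_\ka/s_\ka^2\leq2C^2/s_x$.
This is the condition of the discrete Hardy inequality \cite{Miclo}, by which
\begin{equation}\label{Hardy}
\ex\,(g(K)-g(1))^2\leq C'\sum_{\ka\geq 2}\pi_\ka\ka^2(\Delta g(\ka))^2\quad\text{for all }g.
\end{equation}

\section{The case $a<1$}
\noindent
Let $\mathcal A$ be the algebra generated by $1$ and the power sums $\sum_ip_i^r$, $r\geq2$. It is dense in $C(\nabla)$, and the variables $F(P)$, $F\in\mathcal A$, are exactly those of the form $\ex(h(\Pi_m)\giv P)$ with $h$ symmetric. On $\mathcal A$ we take the form used for the Ewens-Pitman family in \cite{FS, Petrov},
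$$Q(F):=\ex\Big[\sum_iP_i(\partial_iF)^2-\Big(\sum_iP_i\,\partial_iF\Big)^2\Big].$$
Here $Q=\sum\pi_\ka Q_\ka$, where $Q_\ka$ is the form of the symmetric Wright-Fisher operator
$\sum_{i,j} p_i(\delta_{ij}-p_j)\partial_i\partial_j+a\sum_i(1-\ka p_i)\partial_i$ with $\ka$ types. Each $Q_\ka$ is thus closable, and by Fatou's lemma so is $Q$. By the chain rule and the density of $\mathcal A$, the closure, still denoted $Q$, is a regular Dirichlet form on the support of $P$. It defines a stationary reversible Markov process \cite{FOT}.

\begin{theorem}\label{T2}
Let $a<1$. The ranked relative box sizes of the stationary chain $X^n(n^2t)$ converge in the Skorokhod space to the process with Dirichlet form $Q$. This process has continuous paths and is ergodic. In particular, almost every path spends asymptotic proportion $\pi_\ka$ of its time with exactly $\ka$ types. Under {\rm(\ref{tail})}, $Q$ has a spectral gap $\lambda>0$ and $T_n\sim n^2/\lambda$.
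\end{theorem}

\begin{proof}
Write $F=\ex(h(\Pi_m)\giv P)$ as a homogeneous polynomial of degree $m$. Then $\partial_iF=m\,\ex(h\giv P,\xi_m=i)$. Subtracting a function of $\Pi_{m-1}$ from $h$ changes this by a quantity independent of $i$, so (\ref{min}) gives
\begin{equation}\label{QD}
Q(F)=m^2\,\ex\Var\big(\ex(h\giv P,\xi_m)\giv P\big)\leq m^2D_m(h).
\end{equation}
Suppose $f_n\to f$ weakly with $n^2D_n(f_n)$ bounded. By (\ref{ES}), also $\ex(f_n\giv P)\to f$ weakly. Now (\ref{QD}) and the weak lower semicontinuity of a closed form imply (M1).

It suffices to check (M2) for $F$ as above. Let $U_n$ be the average of $h$ over the $m$-subsets of $[n]$, and $U_n'$ the average over those which contain $n$. Then $n(U_n-U_{n-1})=m(U_n'-U_{n-1})$. By the law of large numbers $U_n\to F$ and $U_n'-\ex(U_n'\giv P,\xi_n)\to0$ in $L^2$. Hence $\limsup n^2D_n(U_n)\leq Q(F)$, by (\ref{min}) and the equality in (\ref{QD}). Thus the finite-dimensional distributions converge.

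A power sum of the relative box sizes changes by $O(1/n)$ at each step, and steps occur at rate $n^2$. By stationarity and reversibility, its increments are half-differences of the increments of a forward and a time-reversed martingale (the Lyons-Zheng decomposition, see \cite{FOT}). Both martingales have jumps $O(1/n)$ and uniformly Lipschitz predictable quadratic variations, so they are tight with continuous limits. Since the power sums separate the points of the compact space $\nabla$, the same holds for the ranked sizes.

Applying Lemma \ref{L1} to a sequence as in (M2), we get for all $F$ in the domain
$$Q(F)\geq2\,\ex\Var(F\giv K),\qquad Q(F)\geq c\sum_{\ka\geq 2}\pi_\ka\ka^2(\Delta\bar F(\ka))^2 .$$
So $Q$ vanishes only on constants, which means ergodicity, and (\ref{Hardy}) gives $\lambda>0$. Finally, (\ref{ES}) and (\ref{QD}) yield $T_n\leq n+n^2/\lambda$, which matches (\ref{lower}).
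\end{proof}

A Wright-Fisher diffusion with $\ka$ types and $a<1$ touches the boundary of its simplex, but spends zero time there. For the process in Theorem \ref{T2} the boundary is sticky: the path passes continuously between simplices of different dimensions and spends positive time in each.

\section{The case $a\geq1$}
\noindent
Now the limit is the stationary birth-and-death process $K(t)$ with rates (\ref{rates}). We define it by the closed form\footnote{If the rates allow explosion, this prescribes reflection at infinity. There is no explosion for $a=1$, because then $\sum1/(\pi_\ka d_\ka)=\infty$ for unbounded $K$.}
$$B(g):=\sum_{\ka\geq2}\pi_\ka d_\ka(\Delta g(\ka))^2,\qquad g\in L^2(\pi).$$

\begin{theorem}\label{T3}
Let $a\geq1$. The number of boxes of the stationary chain $X^n(\tau_nt)$ converges to $K(t)$ in the sense of finite-dimensional distributions. Jointly, the ranked relative box sizes at distinct times converge to vectors which, given $K(\cdot)$, are independent ranked Dirichlet$(a,\dots,a)$ vectors with $K(t)$ components. Under {\rm(\ref{tail})}, $B$ has a spectral gap $\lambda>0$ and $T_n\sim\tau_n/\lambda$.
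\end{theorem}

\begin{proof}
We verify (M1) and (M2) for the form equal to $B(g)$ at $g(K)$ and to $+\infty$ elsewhere. This gives both convergence statements, as the limiting semigroup includes the projection $\ex(\cdot\giv K)$.

Let $f_n\to f$ weakly with $\tau_nD_n(f_n)$ bounded. Since $n^2=o(\tau_n)$, the first inequality in (\ref{two}) shows that $f=g(K)$ for some $g$, and $\bar f_n\to g$ pointwise. The second inequality, (\ref{R}) and Fatou's lemma give (M1).

Truncating first the values and then the argument of $g$ does not increase $B$. So in (M2) we may assume that $g$ is constant from some $r\geq2$ on. Extend $g$ to $[0,\infty)$ by linear interpolation, keeping it constant on $[0,1]$ and $[r,\infty)$. With $M=\lfloor n/\log^3n\rfloor$ put
$$\phi(y)=\frac1s\sum_{0\leq x<\min(y,M)}\frac{x!}{(a)_{x+1}},\qquad s=\sum_{0\leq x<M}\frac{x!}{(a)_{x+1}}\,.$$
Then $s\,n^{1+a}\sim\tau_n$ and $s=O(\log n)$. For a partition with box sizes $n_j$ let $S=\sum_j\phi(n_j)$, and take $f_n=g(S(\Pi_n))$. These variables are uniformly bounded and eventually equal $g(K)$. We bound $D_n(f_n)$ by comparing $f_n$ with $g(S(\Pi_{n-1}))$ in (\ref{min}).

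The event $K=1$ contributes nothing. Given $K=\ka\geq2$, the probability that box $1$ holds $x<M$ of the first $n-1$ balls and receives ball $n$ is, with $\theta=\ka a$,
$$\frac{d_\ka}{\ka}\,\frac{(a)_{x+1}}{x!}\cdot\frac{(n-x)_x}{(n-x+\theta)_x}\cdot\frac{\Gamma(n-x+\theta-a-1)}{\Gamma(n-x+\theta)}\,.$$
The product of the last two fractions is at most $(1+o(1))n^{-1-a}$, uniformly in $\ka$ and $x$. Multiplying by $(\phi(x+1)-\phi(x))^2$ and summing over $x$ and the $\ka$ boxes, we get at most $(1+o(1))d_\ka/\tau_n$.

It remains to account for the slope of $g$. On the event just considered, the other boxes follow the model with $\ka-1$ types and at least $n/2$ balls. If they contribute $S'$ to $S$, both values of $S$ lie in $[S',S'+1]$. For $\ka\leq r$ we have $S'=\ka-1$ with probability tending to $1$, uniformly in $x$. These $\ka$ therefore contribute at most $B(g)+o(1)$ to $\tau_nD_n(f_n)$.

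For $\ka>r$ the slope is zero unless $S'<r$. In that case at most $r-1$ of the other boxes hold $M$ or more balls. Also at most $ars$ of them are occupied, since $\phi(1)=1/(as)$, so the smaller ones hold at most $arsM=o(n)$ balls in total. Given such box sizes, for fixed $m$ and large $n$, the first $m$ of these balls lie in at most $r-1$ boxes with probability at least $1/2$. Hence
$$\prob(S'<r)\leq2\binom{\ka-1}{r-1}\frac{((r-1)a)_m}{((\ka-1)a)_m}\,.$$
The right side decreases to $0$ as $m\to\infty$ for each $\ka>r$, and is $O(\ka^{r-1-m})$ for each $m$. It follows that $\sup_{\ka>r}d_\ka\prob(S'<r)\to0$, which proves (M2).

Assume (\ref{tail}). Then $\lambda>0$ by (\ref{Hardy}). For symmetric $f$ write $\bar f=g_1+g_2$, splitting each increment $\Delta\bar f(\ka)$ in the proportion $1/d_\ka$ to $\eps/\ka^2$. By Lemma \ref{L1}, for large $n$,
$$B(g_1)+\frac1\eps\sum_{\ka\geq 2}\pi_\ka\ka^2(\Delta g_2(\ka))^2
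=\sum_{\ka\geq 2}\frac{\pi_\ka(\Delta\bar f(\ka))^2}{1/d_\ka+\eps/\ka^2}\leq\tau_nD_n(f).$$
Using the gap for $g_1$, (\ref{Hardy}) for $g_2$, and Cauchy-Schwarz, we get $\Var\bar f(K)\leq(1/\lambda+C'\eps)\tau_nD_n(f)$. Together with (\ref{two}) this gives $T_n\leq n^2/2+(1/\lambda+C'\eps)\tau_n$, which matches (\ref{lower}).
\end{proof}

\section{The quadratic rule}
\noindent
Consider the rule (\ref{rule}) with $\gamma>0$. The quadratic $k^2-\gamma k+\zeta$ is either positive on $\Nat$, or positive up to an integer root $k_0\geq2$, which forces $\gamma>3$. By \cite{Gnedin}, $a=1$ and
$\pi_{\ka+1}/\pi_\ka=(\ka^2-\gamma\ka+\zeta)/(\ka(\ka+1))$, with $\pi_\ka\sim c\,\ka^{-\gamma-1}$ in the first case. Thus (\ref{tail}) holds, and
$$b_k=k^2-\gamma k+\zeta,\qquad d_k=k(k-1).$$
Types are lost at the rate of Kingman's coalescent, up to a factor $2$, and gained at the rate appearing in the rule of succession.

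\begin{theorem}\label{T4}
For the rule {\rm(\ref{rule})}, regardless of $\zeta$,
$$\lim_{n\to\infty}\frac{T_n}{n^2\log n}=\begin{cases}4/\gamma^2,&\gamma\leq2,\\1/(\gamma-1),&\gamma\geq2.\end{cases}$$
\end{theorem}

\begin{proof}
Put $\sigma=\max(0,1-\gamma/2)$. We must show that $B$ has gap $\gamma-1+\sigma^2$. For the lower bound we use the method of \cite{Chen}. Minus the generator acts on the increments $u_k=g(k+1)-g(k)$ by
$$(Ju)_k=(b_k+d_{k+1})u_k-b_{k+1}u_{k+1}-d_ku_{k-1}.$$
For a positive sequence with $u_{k+1}/u_k=(k+1)/(k+1+\sigma)$,
$$\frac{(Ju)_k}{u_k}=\gamma-1+\sigma\Big(\frac{b_{k+1}}{k+1+\sigma}-k+1\Big)\geq\gamma-1+\sigma^2 .$$
Indeed, for $\gamma<2$ the condition $b_1>0$ gives $\zeta>\gamma^2/4-1$, so $b_{k+1}\geq(k+\sigma)^2-1$. The inequality persists for the chain restricted to $\{1,\dots,N\}$, where $b_N$ is replaced by $0$. By the Perron-Frobenius theorem it bounds the gap of that chain from below, and we let $N\to\infty$ or take $N=k_0$.

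If $\gamma>2$ then $\ex K^2<\infty$, and $b_k-d_k=\zeta-(\gamma-1)k$ shows that a linear function has Rayleigh quotient $\gamma-1$. If $\gamma\leq2$, take $g(k)=k^\beta$ with $\beta\uparrow\gamma/2$. Then $\Var g(K)\sim c/(\gamma-2\beta)$ and $B(g)\sim c\beta^2/(\gamma-2\beta)$, so the quotient tends to $\gamma^2/4$.
\end{proof}

\section{Cutoff}
\noindent
A start with very many boxes is forgotten much later than $T_n$. Let ${\rm dist}_n(t)$ be the total variation distance between the laws of $X^n(t)$ and $\Pi_n$, maximized over the initial partitions of $[n]$.

\begin{theorem}\label{T5}
For the rule {\rm(\ref{rule})} with $\gamma>0$ and unbounded $K$,
$$\lim_{n\to\infty}{\rm dist}_n\Big(t\,\frac{n^2\log^2n}{2\gamma}\Big)=\begin{cases}1,&0<t<1,\\0,&t>1.\end{cases}$$
\end{theorem}

The number of boxes fluctuates too fast to be followed directly. Instead we use the harmonic numbers $H(x)=1+\dots+1/x$ and the statistics
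$$F=\sum_{j=1}^kH(n_j),\qquad G=\sum_{j=1}^kH(n_j)^2$$
of a partition with box sizes $n_1,\dots,n_k$. With $L=H(n)$, subadditivity of $H$ and Jensen's inequality give
\begin{equation}\label{basic}
\max(k,L)\leq F\leq\min(n,kL),\quad G\leq LF,\quad F\leq k(1+\log(n/k)).
\end{equation}

In the one-step formulas below the current state is fixed, $\Delta$ is the change in one step, $\gen=\ex\Delta$ is the generator, and $k_1$ is the number of singletons. Step (D) decreases $F$ by $V$, the reciprocal of the old size of the box, and leaves $k'$ boxes. Step (U) increases $F$ by $I$, the reciprocal of the new size of the box. Put $w=\ex(I^2+V^2)$ and $Z=(n-1)^2+\gamma(n-1)+\zeta$.

We have $\ex V=k/n$ and $\ex k'=k-k_1/n$. Given step (D), a box of size $x$ receives the ball with probability $(x+1)\rho$, where
$$\rho=\frac{n-1-k'+\gamma}Z=\frac1n-\frac{k'-1}{n^2}+O\Big(\frac k{n^3}\Big).$$
The quadratic terms cancel in the conditional mean of $I$, which is $(k'(n-1)+\zeta)/Z$. The mean changes of $G$ in the two steps are $\ex V^2-2F/n$ and $\ex[I^2+2\rho(F-V)]$. Consequently, uniformly over all states,
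\begin{gather}
\gen F=\frac{(1-\gamma)k-k_1+O(1)}{n^2},\qquad \ex\,IV=O\Big(\frac{k^2}{n^2}\Big),\label{LF}\\
\gen G=w-\frac{2(k-1)F+O(k)}{n^2},\qquad|\Delta G|\leq2L(I+V).\label{LG}
\end{gather}
Also $nw\geq n\,\ex V^2=\sum_j1/n_j$. Counting separately the boxes of size at most $z$ and the larger ones, we get
\begin{equation}\label{count}
k_1\leq nw,\qquad k\leq z\,nw+F/\log z\quad(z>1).
\end{equation}

The constant in the theorem comes from the middle range of $F$. Put $\ell=\log(n/F)$.

\begin{lemma}\label{L2}
Let $0<\eps<\min(1,\gamma/2)$. For $C$ large enough, $\delta$ small enough and all large $n$, the chain started in the region $CL\leq F\leq\delta n$ has the following properties.
\begin{itemize}
\item[(a)] It exits through $F>\delta n$ with probability at most $2(F_0/\delta n)^{\eps/10}$.
\item[(b)] For each $r>0$, with probability at least $1-2e^{-\eps r/10}$, up to and including the exit time,
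$$(\gamma-2\eps)\frac t{n^2}-(r+2)L\leq\frac{\ell_t^2-\ell_0^2}2\leq(\gamma+2\eps)\frac t{n^2}+(r+2)L .$$
\end{itemize}
\end{lemma}

\begin{proof}
Here $o(1)$ denotes quantities which are uniformly small in the region when $C$, $1/\delta$ and $n$ are large. By (\ref{basic}) this applies to $1/k$, $k/n$, $L/F$, $G/F^2$ and $1/\ell$. Put $x=k/(n^2F)$ and $y=w/F^2$.

The last bound in (\ref{basic}) reads $F/k\leq1+\ell+\log(F/k)$, so $x\geq(1-o(1))/(n^2\ell)$. In the other direction, (\ref{count}) with $z=e^\ell/\ell$ gives $x\leq y/\ell+(1+o(1))/(n^2\ell)$. Thus
\begin{equation}\label{x}
x=\frac{1+o(1)}{n^2\ell}+o(y).
\end{equation}
From (\ref{count}), now with $z=\delta^{-1/2}$, we also get $k_1/(n^2F)\leq\delta y$ and $k^2/(n^2F^2)=o(x+y)$. So (\ref{LF}) and (\ref{LG}) say that, up to errors $o(x+y)$,
$$\frac{\gen F}F=(1-\gamma)x,\qquad\frac{\ex(\Delta F)^2}{F^2}=y,\qquad\frac{\gen G}{2F^2}=\frac y2-x .$$

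We have no control of $y$, so we use $G$ to give its coefficient the sign we need. Let
$$\Phi_\pm=\log F+(1\pm\eps)\frac G{2F^2}\,.$$
Along a step, $\partial_F\Phi_\pm=(1+o(1))/F$, $\partial_F^2\Phi_\pm=-(1+o(1))/F^2$ and $\partial_G^2\Phi_\pm=0$, while the mixed derivative contributes $O(Lw/F^3)=o(y)$. Taylor's formula and (\ref{x}) give
$$\gen\Phi_\pm=-\frac{\gamma\pm\eps+o(1)}{n^2\ell}\pm\Big(\frac\eps2+o(1)\Big)y .$$
Also $|\Delta\Phi_\pm|\leq(1+o(1))(I+V)/F$, so $\ex(\Delta\Phi_\pm)^2\leq(2+o(1))y$. Since $e^z\leq1+z+z^2$ for $|z|\leq1$, the process $\exp(\eps\Phi_-/10)$ is a supermartingale until the exit time. This gives (a).

For $\Psi_\pm=(\log n-\Phi_\pm)^2/2$ we obtain $|\Delta\Psi_\pm|\leq1$, $\ex(\Delta\Psi_\pm)^2\leq3\ell^2y\leq3L\ell y$ and
$$\gen\Psi_\pm=\frac{\gamma\pm\eps+o(1)}{n^2}\mp\Big(\frac\eps2+o(1)\Big)\ell y .$$
Hence both processes
$$\exp\Big\{\pm\frac\eps{10L}\Big(\Psi_\pm-(\gamma\pm2\eps)\frac t{n^2}\Big)\Big\}$$
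are supermartingales until the exit time. The maximal inequality and $|\Psi_\pm-\ell^2/2|\leq L$ give (b).
\end{proof}

The two extreme ranges take negligible time.

\begin{lemma}\label{L3}
Fix $\delta',C>0$. The following hold for large $n$, with constants not depending on $n$ or on the initial state.
\begin{itemize}
\item[(a)] The mean time to reach $F\leq\delta'n$ is $O(n^2)$.
\item[(b)] For a start with $F\leq CL$ there is a stopping time of mean $O(n^2L)$ at which $F=O(L)$, and at which the chain has a single box with probability bounded away from $0$.
\end{itemize}
\end{lemma}

\begin{proof}
In both parts we use $e^{-z}\geq1-z+z^2/3$ for $|z|\leq1$.

(a) If $F>\delta'n$ then $k\geq cn$ by (\ref{basic}). Let $\beta=\gamma/(2+2\gamma)$. If $k\geq(1-\beta)n$, then $k_1\geq2k-n$ and (\ref{LF}) give $\gen F\leq-\gamma/(3n)$. Otherwise the probability of a new box in step (U) is bounded away from $0$ and $1$. As $I=1$ for a new box and $I\leq1/2$ for an old one, we then have $\ex(\Delta F)^2\geq c'$, while $\gen F=O(1/n)$. In either case $\gen e^{-AF/n}\geq c''/n^2$ for a large constant $A$. Optional stopping for this bounded function proves the claim.

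(b) By (\ref{basic}), (\ref{LF}) and (\ref{LG}), for $k\geq2$ we have $\gen F\leq C_0k/n^2$ and $\gen G\leq w-kL/(2n^2)$. With $b=2C_0+2$ and $F^*=F+bG/L$ it follows that
$$\gen F^*\leq bw/L-k/n^2,\qquad F\leq F^*\leq(1+b)F.$$
Put $C_1=(1+b)C$, and stop when $k=1$ or $F^*>(C_1+1)L$. Steps (U) and (D) change $F^*$ by $I$ and $-V$ times factors in $[1,1+2b]$. Before stopping, $k\leq F=O(L)$, so (\ref{LF}) and (\ref{count}) with $z=\sqrt n$ give
$$\ex(\Delta F^*)^2\geq w-O(k^2/n^2)\geq w/2-O(k/n^2).$$
For $A=6b$ the terms with $w$ cancel, leaving $\gen e^{-AF^*/L}\geq c/(n^2L)$. By optional stopping, the mean time is $O(n^2L)$, and the probability of stopping at $k=1$ is at least $e^{-AC_1}-e^{-A(C_1+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T5}}]
Fix $\eps$, and take $C,\delta$ as in Lemma \ref{L2}.

For the lower bound start with $\lfloor n^{1-\eps}\rfloor$ singletons and one more box, so that $\ell_0\sim\eps L$. By Lemma \ref{L2} with $r=\sqrt L$, with probability tending to $1$ the set $\{F<CL\}$ is not reached before time
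$$(1-\eps^2-o(1))\,\frac{n^2L^2}{2(\gamma+2\eps)}\,.$$
By (\ref{basic}) this set has stationary probability at least $\prob(K<C)$. As $\eps$ may be arbitrarily small and $C$ arbitrarily large, the case $t<1$ follows.

For the upper bound start anywhere, and let $\delta'<\delta$. By Lemma \ref{L3}(a) the chain reaches $F\leq\delta'n$ in mean time $O(n^2)$. By Lemma \ref{L2} it is then in $\{F<CL\}$ after a further time at most $(1+o(1))n^2L^2/(2(\gamma-2\eps))$, except with probability $2(\delta'/\delta)^{\eps/10}+o(1)$.

From there, apply Lemma \ref{L3}(b). If the single box is not reached, then $F=O(L)$. In that case Lemma \ref{L2} with $r=\sqrt L$ returns the chain to $\{F<CL\}$ in time $O(n^2L^{3/2})$ with probability tending to $1$, and we try again. Each trial succeeds with probability bounded away from $0$. Since $\delta'$ is arbitrary, the one-box partition is reached by time $(1+\eps)n^2L^2/(2(\gamma-2\eps))$ with probability tending to $1$, uniformly in the initial state.

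The one-box partition has stationary probability at least $\pi_1$. From this state, the distance to equilibrium after time $s$ is therefore at most $\pi_1^{-1/2}e^{-s/T_n}$. By Theorem \ref{T4} this tends to $0$ for $s=n^2L^{3/2}$. The strong Markov property and $\eps\to0$ give the case $t>1$.
\end{proof}

We leave open the shape of the transition in Theorem \ref{T5}, and whether a power-like distribution of $K$ produces a cutoff for the other negative genera.

\end{document}
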